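\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\def\k{\Bbbk}
\def\e{\varepsilon}
\def\id{\operatorname{id}}
\def\Hom{\operatorname{Hom}}
\def\Alg{\operatorname{Alg}}
\def\Rep{\mathsf{Rep}}
\def\op{\mathrm{op}}
\def\cop{\mathrm{cop}}
\def\M{\mathfrak{M}}
\def\YD{\mathfrak{YD}}
\def\B{\mathfrak{B}}
\def\G{\mathcal{G}}
\def\hit{\rightharpoonup}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Cocycle deformations via partial dualization]{Cocycle deformations of Hopf algebras realized via partial dualization and the complements of coideal subalgebras}
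\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we study the cocycle deformations $P^\tau$ of a finite-dimensional Hopf algebra $P$ which factorizes into a left and a right coideal subalgebra. We prove that all deformations by cocycles adapted to the factorization are left partial duals of a single Hopf algebra $L$, and that these cocycles correspond bijectively to the complements of a right coideal subalgebra of $L$. We also determine which cohomology classes occur, and how many complements each of them gives. The realization of the quantum double $K^{\ast\cop}\bowtie_\sigma H$ by He, Kong and Li is the case $P=K^{\ast\cop}\otimes H$. Further cases include the small quantum groups, which are shown to be left partial duals of coradically graded pointed Hopf algebras.
\end{abstract}

\maketitle

\section{Introduction}

The Drinfeld double \cite{Dri86} is a basic example of a Hopf algebra obtained by deforming a multiplication with a $2$-cocycle. This point of view goes back to Doi and Takeuchi \cite{DT94} in 1994: a Hopf pairing $\sigma:K^\ast\otimes H\to\k$ between finite-dimensional Hopf algebras defines a cocycle on $K^{\ast\cop}\otimes H$, and the deformed Hopf algebra is the (generalized) quantum double $K^{\ast\cop}\bowtie_\sigma H$.

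Another description uses the left partial duals of Li \cite{Li23}, which are quasi-Hopf algebras attached to the left coideal subalgebras of a finite-dimensional Hopf algebra. In 2025, He, Kong and Li \cite[Theorem 1.1]{HKL25} proved that
\begin{equation}\label{eqn:HKL}
K^{\ast\cop}\bowtie_\sigma H\ \text{ is a left partial dual of }\ K^\op\otimes H,
\end{equation}
and deduced that its representations form a tensor category of relative Doi-Hopf modules. In (\ref{eqn:HKL}) the Hopf algebra being dualized is independent of $\sigma$, and only the coideal subalgebra moves. Our aim is to extend this phenomenon from tensor products to arbitrary factorizations, and to find its exact range.

We call $(L;B,A)$ a \textit{factorized Hopf algebra} if $B$ is a left and $A$ a right coideal subalgebra of a finite-dimensional Hopf algebra $L$, and the multiplication $B\otimes A\to L$ is bijective. Then $B$ is called a \textit{complement} of $A$, and we write $\zeta(ba)=b\e(a)$. These data determine a left partial dual $\partial(L;B,A)=(P;X,Y)$, which is a factorized Hopf algebra with $X=A^\ast$ and $Y=B$. Every factorized Hopf algebra arises in this way, from a triple $(L;B,A)$ which is unique up to isomorphism. We say that a cocycle $\tau$ on $P$ is \textit{adapted} if it equals $\e\otimes\e$ on $X\otimes P$ and on $P\otimes Y$, and we denote its convolution inverse by $\overline\tau$. The first main result collects Theorem \ref{thm:main} and Corollary \ref{cor:Doi}.

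\begin{theorem}\label{thm:1.1}
Let $(P;X,Y)=\partial(L;B,A)$ be any factorized Hopf algebra over a field $\k$. Then:
\begin{itemize}
\item[\rm(1)] For every adapted cocycle $\tau$ on $P$, the subspace
$$B_\tau=\Big\{\sum\zeta(b_{(1)})\,\overline\tau(b_{(2)},-)\Bigm| b\in B\Big\}\subseteq L,\qquad\text{where }\ \overline\tau(b,-)\in X^\ast=A,$$
is a complement of $A$, and $P^\tau$ is isomorphic as a Hopf algebra to the left partial dual of $L$ determined by $(L;B_\tau,A)$;
\item[\rm(2)] The map $\tau\mapsto B_\tau$ is a bijection from the adapted cocycles on $P$ onto the set of all complements of $A$;
\item[\rm(3)] $\Rep(P^\tau)$ is tensor equivalent to the category ${}_{C_\tau^\ast}\M^{L^\ast}_{C_\tau^\ast}$ of relative Doi-Hopf modules, where $C_\tau=L/B_\tau^+L$.
\end{itemize}
\end{theorem}

For $P=K^{\ast\cop}\otimes H$, parts (1) and (3) give \cite[Theorem 1.1]{HKL25}, while part (2) adds a converse to it (Corollary \ref{cor:double}).

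Now let $\tau$ be an arbitrary cocycle on $P$. Twisting the multiplication on one side gives algebras ${}_\tau X$ and $Y_{\overline\tau}$. The second result (=Theorem \ref{thm:count}) shows that their characters decide whether Theorem \ref{thm:1.1} applies to the class of $\tau$.

\begin{theorem}\label{thm:1.2}
For every cocycle $\tau$ on $P$, the number of complements $B_{\tau'}$ with $\tau'$ cohomologous to $\tau$ is
$$\frac{|\Alg({}_\tau X,\k)|\cdot|\Alg(Y_{\overline\tau},\k)|}{|\Alg(P^\tau,\k)|}.$$
In particular, $P^\tau$ is a left partial dual of $L$ whenever both ${}_\tau X$ and $Y_{\overline\tau}$ have a one-dimensional representation.
\end{theorem}

This criterion can be checked on a Galois object, with no formula for the cocycle. We apply it in Theorem \ref{thm:lifting} to deformations of bosonized Nichols algebras over an arbitrary finite-dimensional Hopf algebra. Over group algebras it has the following consequence.

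\begin{theorem}\label{thm:1.3}
Let $\k$ be algebraically closed of characteristic $0$.
\begin{itemize}
\item[\rm(1)] The small quantum groups $u_q(\mathfrak g)$ (with $q$ of odd order $>3$, prime to $3$ in type $G_2$) and all finite-dimensional pointed Hopf algebras with group $S_3$ are left partial duals of coradically graded pointed Hopf algebras.
\item[\rm(2)] The Hopf algebras $u(\mathcal D,\lambda,0)$ in the classification of Andruskiewitsch and Schneider \cite{AS10}, and all liftings of quantum linear spaces over finite abelian groups \cite{AS98}, are obtained from their associated graded Hopf algebras by finitely many left partial dualizations, each of which yields a Hopf algebra.
\end{itemize}
\end{theorem}

Let us compare these statements with earlier work. Factorized Hopf algebras are the cross products of Bespalov and Drabant \cite{BD99}. Their partial duals were studied by Li in \cite[Section 6]{Li23} and, in braided categories, in \cite{Li26}, extending the case of bosonizations \cite{HS13,BLS15}. That construction starts from a given factorization, whereas we describe what happens as one factor varies. The categorical Morita equivalence of $P^\tau$ and $L$ is not new, since it follows from \cite{Li23} and the invariance of comodule categories under cocycle deformation. For quantum groups, a Morita duality of this kind is also provided by the relative centers of Laugwitz \cite{Lau20}. The content of Theorems \ref{thm:1.1} and \ref{thm:1.2} is the realization of the Hopf algebra $P^\tau$ itself by a coideal subalgebra of $L$, together with the converse.

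The proof of Theorem \ref{thm:1.1} builds on an idea of Schauenburg \cite{Sch02}, carried over to coideal subalgebras in \cite{Li23}: a cointegral defines a quasi-fiber functor on Hopf bimodules, and a change of cointegral twists it. Complements which are Hopf subalgebras were classified through deformation maps by Agore and Militaru \cite{AM13}, and the maps $r$ in Subsection \ref{sub:main} are analogues of theirs. Theorem \ref{thm:1.2} may be read as a nonabelian form of the low-degree part of the Kac exact sequence. The versions of that sequence in \cite{Sch02,BC06} concern lazy cocycles and two Hopf subalgebras, and neither restriction is made here. Coideal subalgebras and Galois objects are also studied together in \cite{Xio26}, in connection with $\imath$-Hopf algebras.

Section \ref{sec:2} contains the facts needed on factorizations, partial duals and cocycles. Theorem \ref{thm:1.1} is proved in Section \ref{sec:3} and then specialized to quantum doubles. Theorems \ref{thm:1.2} and \ref{thm:1.3} are proved in Section \ref{sec:4}, which ends with an example showing that some condition on $\tau$ is necessary.

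\section{Preliminaries}\label{sec:2}

We work over a field $\k$. Hopf algebras and Hopf modules are finite-dimensional, apart from the auxiliary Hopf algebras in Subsection \ref{sub:liftings}. From now on the summation sign in the Sweedler notation is omitted. A bar denotes the convolution inverse, and $Z^+=Z\cap\ker\e$. A left coideal $Z$ of a coalgebra $C$ is a subspace with $\Delta(Z)\subseteq C\otimes Z$. A functional is \textit{trivial} on a subspace if it agrees there with the counit.

Two elementary facts about a finite-dimensional coalgebra $C$ are used repeatedly.
\begin{itemize}
\item[(F1)] Let $R$ be a finite-dimensional algebra. If a convolution invertible map $C\to R$ vanishes on a coideal, or takes values in a subalgebra, then so does its inverse. Indeed, such maps form a unital subalgebra of the finite-dimensional algebra $\Hom(C,R)$.
\item[(F2)] Let $\alpha,\beta,\omega\in C^\ast$. If $\alpha$ and $\beta$ agree on a left coideal, then so do $\omega\ast\alpha$ and $\omega\ast\beta$. If they agree on a right coideal, then so do $\alpha\ast\omega$ and $\beta\ast\omega$.
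\end{itemize}

\subsection{Factorized Hopf algebras and their left partial duals}

For a factorized Hopf algebra $(L;B,A)$, define $\zeta:L\to B$ and $\eta:L\to A$ by
$$\zeta(ba)=b\,\e(a),\qquad\eta(ba)=\e(b)\,a\qquad(b\in B,\ a\in A).$$
Their kernels are the coideals $LA^+$ and $B^+L$, and for $h,k\in L$ we have
\begin{equation}\label{eqn:zetaeta}
\zeta(bh)=b\zeta(h),\quad\zeta(hk)=\zeta(h\zeta(k)),\quad
\eta(ha)=\eta(h)a,\quad\eta(hk)=\eta(\eta(h)k).
\end{equation}
Since $\Delta(B)\subseteq L\otimes B$ and $\Delta(A)\subseteq A\otimes L$, we get
$(\zeta\otimes\eta)\Delta(ba)=b\otimes a$. In particular $\zeta\ast\eta=\id_L$. So $\zeta$ and $\eta$ are convolution invertible, and (F1) gives $\overline\zeta\in\Hom(L/LA^+,B)$ and $\overline\eta\in\Hom(L/B^+L,A)$.

We embed $B^\ast$ and $A^\ast$ in $L^\ast$ by composing with $\zeta$ and $\eta$. They become a left and a right coideal subalgebra respectively, and $(gf)(ba)=g(b)f(a)$ for $g\in B^\ast$, $f\in A^\ast$. Thus $(L^\ast;B^\ast,A^\ast)$ is a factorized Hopf algebra, whose dual is again $(L;B,A)$.

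Put $C=L/B^+L$, and let $\gamma:C\to L$ be induced by $\eta$. The properties above show that $(\zeta,\gamma^\ast)$ is a partially admissible mapping system for $B\subseteq L$ in the sense of \cite[Definition 2.6]{Li23}, with $C^\ast=A^\ast$. We recall the left partial dual which it determines. Let $\{e_i\}$ and $\{e^i\}$ be dual bases of $A$ and $A^\ast$, and write $(h\hit f)(k)=f(kh)$.

\begin{lemma}[{\cite[Theorem 3.1 and Remark 3.4]{Li23}}]\label{lem:pd}
The left partial dual determined by $(L;B,A)$ is the Hopf algebra $P=A^\ast\#B$ with unit $\e\#1$, counit $f\#b\mapsto f(1)\e(b)$, and
\begin{align}
(f\#b)(f'\#b')&=f(b_{(1)}\hit f')\#b_{(2)}b',\label{eqn:mult}\\
\Delta(f\#1)&=\textstyle\sum_i\big((e_{i(1)}\hit f)\#\zeta(e_{i(2)})\big)\otimes(e^i\#1),\label{eqn:Df}\\
\Delta(\e\#b)&=\textstyle\sum_i\big(\e\#\zeta(e_ib_{(1)})\big)\otimes(e^i\#b_{(2)}).\label{eqn:Db}
\end{align}
\end{lemma}

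Here the associator of \cite{Li23} is trivial. Its inverse is $\sum_{i,j}(\e\#\zeta(e_ie_{j(1)}))\otimes(e^i\#\zeta(e_{j(2)}))\otimes(e^j\#1)$, which equals $1\otimes1\otimes1$ because $A$ is a right coideal subalgebra and $\zeta(a)=\e(a)1$ for $a\in A$.

By (\ref{eqn:mult})--(\ref{eqn:Db}), the subspaces $X=A^\ast\#1$ and $Y=\e\#B$ make $P$ a factorized Hopf algebra
$$\partial(L;B,A):=(P;X,Y),$$
with projections $\zeta_P(f\#b)=\e(b)f$ and $\eta_P(f\#b)=f(1)b$. Until the end of Section \ref{sec:3}, we write $u_{[1]}\otimes u_{[2]}$ for the coproduct of $P$ when it could be confused with that of $L$ or $L^\ast$. Regard $u=f\#b$ as the map $a\mapsto f(a)b$. Multiplying (\ref{eqn:Df}) by (\ref{eqn:Db}), and using (\ref{eqn:zetaeta}) and $\zeta\ast\eta=\id$, we obtain
\begin{equation}\label{eqn:coprod}
\begin{split}
u_{[1]}(a)\otimes u_{[2]}(a')
&=f(aa'_{(1)})\,\zeta(a'_{(2)})\,\zeta\big(\eta(a'_{(3)})b_{(1)}\big)\otimes b_{(2)}\\
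&=f(aa'_{(1)})\,\zeta(a'_{(2)}b_{(1)})\otimes b_{(2)}.
\end{split}
\end{equation}
In particular, the subalgebras $X^\ast$ and $Y^\ast$ of $P^\ast$ are the algebras $A$ and $B^\ast$.

The next lemma is due to Li \cite[Section 6.2]{Li23}. We include a proof because we have to keep track of the factors.

\begin{lemma}\label{lem:square}
We have $\partial^2(L;B,A)\cong(L^\ast;B^\ast,A^\ast)$, and hence $\partial^4(L;B,A)\cong(L;B,A)$. Consequently every factorized Hopf algebra $(P;X,Y)$ is isomorphic to $\partial(L;B,A)$ for a triple $(L;B,A)$ which is unique up to isomorphism, namely $\partial^3(P;X,Y)$.
\end{lemma}

\begin{proof}
Consider the linear bijection $B^\ast\#A^\ast\to L^\ast$, $g\#f\mapsto gf$. It is multiplicative on each factor. By (\ref{eqn:mult}) for $(P;X,Y)$, followed by (\ref{eqn:Df}), the element $(\e\#f)(g\#1)\in B^\ast\otimes A^\ast$ takes at $b\otimes a$ the value
$$g\big(\eta_P(bf_{[1]})\big)f_{[2]}(a)
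=f(b_{(1)}a_{(1)})\,g\big(b_{(2)}\zeta(a_{(2)})\big)=(fg)(ba).$$
So the bijection is an algebra map. By (\ref{eqn:coprod}) for $(P;X,Y)$, followed by (\ref{eqn:Df}) and (\ref{eqn:Db}), the value of $\Delta(g\#f)$ at $(b\otimes a)\otimes(b'\otimes a')$ is
\begin{align*}
g(bb'_{[1]})\;\zeta_P(b'_{[2]}f_{[1]})(a)\;f_{[2]}(a')
&=\textstyle\sum_i g\big(b\zeta(e_ib'_{(1)})\big)\,\big(e^i(b'_{(2)}a'\hit f)\big)(a)\\
&=g(ba_{(1)}b'_{(1)})\,f(a_{(2)}b'_{(2)}a')=(gf)(bab'a').
\end{align*}
So it is also a coalgebra map.
\end{proof}

\subsection{Cointegrals and relative Hopf modules}

Let $A$ be a right coideal subalgebra of $L$. In this paper a \textit{cointegral} is a convolution invertible right $A$-linear map $\xi:L\to A$ with $\xi(1)=1$ and $\e\circ\xi=\e$. The map $\eta$ of any complement is an example.

We denote by $\M^L_A$ and ${}_A\M^L_A$ the categories of right $A$-modules and of $A$-bimodules in the category of right $L$-comodules. For an object $M$ of either category, put $\Phi(M)=M/MA^+$, and let $[m]$ be the class of $m\in M$.

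\begin{lemma}[cf.\ \cite{MD92}]\label{lem:free}
For a cointegral $\xi$ and $M\in\M^L_A$, the map
$$M\to\Phi(M)\otimes A,\qquad m\mapsto[m_{(0)}]\otimes\xi(m_{(1)})$$
is an isomorphism of right $A$-modules, with inverse $[m]\otimes a\mapsto m_{(0)}\overline\xi(m_{(1)})a$.
\end{lemma}

\begin{proof}
The first map is $A$-linear, since $[m_{(0)}a_{(1)}]\otimes\xi(m_{(1)}a_{(2)})=[m_{(0)}]\otimes\xi(m_{(1)})a$. The second is well defined, since
$$a_{(1)}\overline\xi(ha_{(2)})=\overline\xi(h_{(1)})\,\xi(h_{(2)}a_{(1)})\,\overline\xi(h_{(3)}a_{(2)})=\e(a)\overline\xi(h).$$
By $A$-linearity and the definition of $\overline\xi$, they are mutually inverse.
\end{proof}

\subsection{Cocycle deformations and Galois objects}\label{sub:cocycles}

A \textit{cocycle} on a Hopf algebra $P$ is an invertible $\tau\in(P\otimes P)^\ast$ such that $\tau(1,-)=\tau(-,1)=\e$ and
\begin{equation}\label{eqn:cocycle}
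\tau(u_{(1)},v_{(1)})\,\tau(u_{(2)}v_{(2)},w)=\tau(v_{(1)},w_{(1)})\,\tau(u,v_{(2)}w_{(2)}).
\end{equation}
Let $\mathsf m$ be the multiplication of $P$. The Hopf algebra $P^\tau$ is the coalgebra $P$ with multiplication $\tau\ast\mathsf m\ast\overline\tau$, written $u\cdot_\tau v$. The algebras ${}_\tau P$ and $P_{\overline\tau}$ have multiplications $\tau\ast\mathsf m$ and $\mathsf m\ast\overline\tau$ respectively, and the former is written
$$u\circ v=\tau(u_{(1)},v_{(1)})\,u_{(2)}v_{(2)}.$$
A left coideal subalgebra $X$ of $P$ is a subalgebra ${}_\tau X$ of ${}_\tau P$, and a right coideal subalgebra $Y$ is a subalgebra $Y_{\overline\tau}$ of $P_{\overline\tau}$.

A right \textit{$P$-Galois object} is a nonzero right comodule algebra $E$ for which the Galois map $E\otimes E\to E\otimes P$, $e\otimes e'\mapsto ee'_{(0)}\otimes e'_{(1)}$ is bijective. As $P$ is finite-dimensional, these are up to isomorphism exactly the algebras ${}_\tau P$ with coaction $\Delta$. If ${}_\tau P$ is a $(U,P)$-bi-Galois object, then $U\cong P^\tau$. See \cite{Sch96,Sch04} for both facts.

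A \textit{gauge} is an invertible $\phi\in P^\ast$ with $\phi(1)=1$. The group of gauges acts on cocycles from the right by
$$\tau^\phi=(\overline\phi\otimes\overline\phi)\ast\tau\ast(\phi\,\mathsf m).$$
Cocycles in the same orbit are called \textit{cohomologous}, and they give isomorphic deformations. The equation $\tau^\phi=\tau$ says that $\phi(u\cdot_\tau v)=\phi(u)\phi(v)$, so the stabilizer of $\tau$ is $\Alg(P^\tau,\k)$.

\begin{lemma}\label{lem:vanish}
Let $(P;X,Y)$ be a factorized Hopf algebra with a cocycle $\tau$.
\begin{itemize}
\item[\rm(1)] If $\tau$ is trivial on $P\otimes Y$, then $\tau$ and $\overline\tau$ vanish on $P\otimes PY^+$.
\item[\rm(2)] If $\tau$ is trivial on $X\otimes P$, then $\tau$ and $\overline\tau$ vanish on $X^+P\otimes P$.
\end{itemize}
\end{lemma}

\begin{proof}
In case (1), taking $w=y\in Y$ in (\ref{eqn:cocycle}) gives $\tau(u,v)\e(y)=\tau(u,vy)$. In case (2), $\overline\tau$ is trivial on $X\otimes P$ by (F2). The convolution inverse of (\ref{eqn:cocycle}) reads
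$$\overline\tau(u_{(1)}v_{(1)},w)\,\overline\tau(u_{(2)},v_{(2)})=\overline\tau(u,v_{(1)}w_{(1)})\,\overline\tau(v_{(2)},w_{(2)}),$$
and taking $u=x\in X$ gives $\overline\tau(xv,w)=\e(x)\overline\tau(v,w)$. In both cases (F1) finishes the proof.
\end{proof}

\section{Realization of cocycle deformations as left partial duals, and consequences}\label{sec:3}

In this section $(P;X,Y)=\partial(L;B,A)$, and $D$ is the left $L$-module coalgebra $\Phi(L)=L/LA^+$.

\subsection{Complements described by cointegrals}

We first recognize the cointegrals which come from complements.

\begin{lemma}\label{lem:compl}
Assigning to a complement $B'$ of $A$ its projection $\eta':L\to A$ gives a bijection onto the set of cointegrals $\xi$ satisfying
\begin{equation}\label{eqn:star}
\xi(h_{(1)})\otimes\xi(h_{(2)}k)=\xi(h)_{(1)}\otimes\xi\big(\xi(h)_{(2)}k\big)\qquad(h,k\in L).
\end{equation}
The inverse map sends $\xi$ to the image of $\id\ast\overline\xi$.
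\end{lemma}

\begin{proof}
For $\xi=\eta'$ and $h=ba$ with $b\in B'$, $a\in A$, both sides of (\ref{eqn:star}) equal $\e(b)\,a_{(1)}\otimes\eta'(a_{(2)}k)$. Moreover $\id\ast\overline{\eta'}$ is the projection $\zeta'$, whose image is $B'$.

Conversely, let $\xi$ be a cointegral satisfying (\ref{eqn:star}). Applying $\e\otimes\id$ gives $\xi(hk)=\xi(\xi(h)k)$, so $a\triangleleft k=\xi(ak)$ is a right $L$-action on $A$. Let $L$ act diagonally on $L\otimes A$, and put
$$\rho(h)=(1\otimes1)\triangleleft h=h_{(1)}\otimes\xi(h_{(2)}),\qquad B'=\{h\in L\mid\rho(h)=h\otimes1\}.$$
Then $B'$ is a left coideal, being the equalizer of two left $L$-colinear maps. It is a subalgebra, since $\rho(bb')=(b\otimes1)\triangleleft b'=bb'\otimes1$ for $b,b'\in B'$.

Let $p=\id\ast\overline\xi$. The case $k=1$ of (\ref{eqn:star}) gives
$$(p(h_{(1)})\otimes1)\triangleleft\xi(h_{(2)})=p(h_{(1)})\xi(h_{(2)})\otimes\xi(h_{(3)})=\rho(h).$$
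Hence $\rho(p(h))=\rho(h_{(1)})\triangleleft\overline\xi(h_{(2)})=p(h)\otimes1$, that is, $p(L)\subseteq B'$. For $b\in B'$ we have $b=p(b_{(1)})\xi(b_{(2)})=p(b)$, so $p(L)=B'$. Now Lemma \ref{lem:free} with $M=L$ shows that the multiplication $B'\otimes A\to L$ is bijective. Finally $\xi(b)=(\e\otimes\id)\rho(b)=\e(b)1$ for $b\in B'$, so $\xi$ is the projection of $B'$.
\end{proof}

For any complement $B'$, identify the left partial dual $A^\ast\#B'$ with the vector space $A^\ast\otimes D$ through $f\#b\mapsto f\otimes[b]$. By (\ref{eqn:coprod}), the coproduct of $u=f\otimes d$ is then given by
\begin{equation}\label{eqn:common}
u_{[1]}(a)\otimes u_{[2]}(a')=f(aa'_{(1)})\,a'_{(2)}d_{(1)}\otimes d_{(2)}.
\end{equation}
This formula does not involve $B'$. So all these partial duals are Hopf algebra structures on the same coalgebra $P$, with the same unit. We denote their multiplications by $\mathsf m_{B'}$, so that $\mathsf m=\mathsf m_B$.

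To compare them we use the functor $\Phi$, as in \cite{Sch02,Li23}. For $M\in{}_A\M^L_A$ define
$$\delta:\Phi(M)\to\Phi(M)\otimes P,\qquad[m]\mapsto\textstyle\sum_i[e_im_{(0)}]\otimes\big(e^i\otimes[m_{(1)}]\big).$$
Evaluating the $A^\ast$-component of a coaction at $a\in A$ gives a map which we call $\delta_a$. Here $\delta_a[m]=[am_{(0)}]\otimes[m_{(1)}]$. We have
$$(\delta_a\otimes\id)\delta_{a'}[m]=[aa'_{(1)}m_{(0)}]\otimes[a'_{(2)}m_{(1)}]\otimes[m_{(2)}],$$
so by (\ref{eqn:common}) the map $\delta$ makes $\Phi(M)$ a right $P$-comodule.

Each $\omega\in(P^{\otimes n})^\ast$ acts on a tensor product of $n$ right $P$-comodules by an operator $\widehat\omega$, and $\widehat{\omega\ast\omega'}=\widehat\omega\,\widehat{\omega'}$. Consider the object $G=A\otimes L$ of ${}_A\M^L_A$, with the outer actions and the diagonal coaction. Then $\Phi(G)=A\otimes D$, and
\begin{equation}\label{eqn:test}
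\big((f\otimes\e)\otimes\id_P\big)\,\delta(1\otimes d)=f\otimes d.
\end{equation}
Thus the matrix coefficients of $\Phi(G)$ span $P$. In particular, $\omega$ is determined by the action of $\widehat\omega$ on $\Phi(G)^{\otimes n}$.

For a cointegral $\xi$ and $M,N\in{}_A\M^L_A$, Lemma \ref{lem:free} provides a linear isomorphism
$$T^\xi:\Phi(M\otimes_AN)\to\Phi(M)\otimes\Phi(N),\qquad[m\otimes n]\mapsto[m_{(0)}]\otimes[\xi(m_{(1)})n].$$

\begin{lemma}\label{lem:T}
\begin{itemize}
\item[\rm(1)] A cointegral $\xi$ satisfies (\ref{eqn:star}) if and only if $(T^\xi\otimes\id)T^\xi=(\id\otimes T^\xi)T^\xi$ on $\Phi(G\otimes_AG\otimes_AG)$.
\item[\rm(2)] Let $\eta'$ be the projection of a complement $B'$. Then $T^{\eta'}$ is $P$-colinear, when the tensor product of comodules is formed with $\mathsf m_{B'}$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The two maps send $[m\otimes n\otimes l]$ respectively to
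\begin{gather*}
[m_{(0)}]\otimes[\xi(m_{(1)})n_{(0)}]\otimes[\xi(m_{(2)}n_{(1)})\,l],\\
[m_{(0)}]\otimes[\xi(m_{(1)})_{(1)}n_{(0)}]\otimes\big[\xi\big(\xi(m_{(1)})_{(2)}n_{(1)}\big)\,l\big].
\end{gather*}
These agree if (\ref{eqn:star}) holds. For the converse take $m=1\otimes h$, $n=1\otimes k$, $l=1\otimes1$, and apply the counit to the three copies of $D$.

(2) The construction of $\delta$ does not depend on the complement, so we may assume $B'=B$. By (\ref{eqn:mult}), the coaction of $\Phi(M)\otimes\Phi(N)$ is given by
$$\delta_a([m]\otimes[n])=[a_{(1)}m_{(0)}]\otimes\big[\eta\big(a_{(2)}\zeta(m_{(1)})_{(1)}\big)n_{(0)}\big]\otimes[\zeta(m_{(1)})_{(2)}n_{(1)}].$$
Using the right $A$-linearity of $\eta$ and $\zeta\ast\eta=\id$, we find
\begin{align*}
\delta_aT^\eta[m\otimes n]
&=[a_{(1)}m_{(0)}]\otimes\big[\eta\big(a_{(2)}\zeta(m_{(1)})_{(1)}\eta(m_{(2)})_{(1)}\big)n_{(0)}\big]\\
&\qquad\qquad\otimes[\zeta(m_{(1)})_{(2)}\eta(m_{(2)})_{(2)}n_{(1)}]\\
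&=[a_{(1)}m_{(0)}]\otimes[\eta(a_{(2)}m_{(1)})n_{(0)}]\otimes[m_{(2)}n_{(1)}]\\
&=(T^\eta\otimes\id)\,\delta_a[m\otimes n].\qedhere
\end{align*}
\end{proof}

\subsection{The correspondence between adapted cocycles and complements}\label{sub:main}

We regard the convolution algebra $\Hom(D,A)$ as the algebra of maps $L\to A$ vanishing on $LA^+$. Such a map is determined by its restriction to $B$, which is arbitrary. Put
$$\mathcal R=\{r\in\Hom(D,A)\mid r\text{ is invertible},\ r(1)=1,\ \e\circ r=\e\}.$$
For $r\in\Hom(D,A)$, define $\tau_r\in(P\otimes P)^\ast$ by
\begin{equation}\label{eqn:taur}
\tau_r(f\#b,\,f'\#b')=f(1)\,f'(r(b))\,\e(b').
\end{equation}

\begin{lemma}\label{lem:r}
\begin{itemize}
\item[\rm(1)] The map $r\mapsto\tau_r$ is an injective homomorphism of convolution algebras.
\item[\rm(2)] The adapted cocycles on $P$ are exactly the $\tau_r$ with $r\in\mathcal R$ which satisfy (\ref{eqn:cocycle}).
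\item[\rm(3)] The map $r\mapsto r\ast\eta$ is a bijection from $\mathcal R$ onto the set of cointegrals, and $T^{r\ast\eta}=\widehat{\tau_r}\,T^\eta$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The map is clearly injective and unital. The definition of $\delta$ gives
\begin{equation}\label{eqn:hat}
\widehat{\tau_r}([m]\otimes[n])=[m_{(0)}]\otimes[r(m_{(1)})n].
\end{equation}
Hence $\widehat{\tau_r}\,\widehat{\tau_{r'}}=\widehat{\tau_{r\ast r'}}$, and $\tau_r\ast\tau_{r'}=\tau_{r\ast r'}$ follows from (\ref{eqn:test}).

(2) By Lemma \ref{lem:vanish}, an adapted cocycle $\tau$ satisfies $\tau(xy,x'y')=\e(x)\tau(y,x')\e(y')$ for $x,x'\in X$ and $y,y'\in Y$. So $\tau=\tau_r$, where $r(b)=\tau(b,-)\in X^\ast=A$. The normalization of $\tau$ gives $r(1)=1$ and $\e\circ r=\e$. The image of the homomorphism in (1) is a finite-dimensional unital subalgebra, so it contains $\overline\tau$, and $r$ is invertible. Conversely, if $r\in\mathcal R$, then $\tau_r$ is invertible by (1), and it is trivial on $X\otimes P$ and $P\otimes Y$ by (\ref{eqn:taur}).

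(3) We have $(r\ast\eta)(ba)=r(b)a$. So $r\mapsto r\ast\eta$ is a bijection from $\Hom(D,A)$ onto the right $A$-linear maps $L\to A$. It matches the two normalizations, and it matches the invertible elements by (F1). The last formula follows from (\ref{eqn:hat}).
\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{thm:main}
There is a bijection from the adapted cocycles on $P$ onto the complements of $A$ in $L$, which sends $\tau=\tau_r$ to the image $B_\tau$ of
$$\iota_\tau:B\to L,\qquad b\mapsto\zeta(b_{(1)})\,\overline r(b_{(2)})=\zeta(b_{(1)})\,\overline\tau(b_{(2)},-).$$
Moreover, $f\#b\mapsto f\#\iota_\tau(b)$ is a Hopf algebra isomorphism from $P^\tau$ onto the left partial dual $A^\ast\#B_\tau$ determined by $(L;B_\tau,A)$.
\end{theorem}

\begin{proof}
Let $r\in\mathcal R$, and put $\tau=\tau_r$ and $\xi=r\ast\eta$. Denote by $\omega_1,\omega_2\in(P^{\otimes3})^\ast$ the left and right sides of (\ref{eqn:cocycle}). By Lemmas \ref{lem:compl} and \ref{lem:T}(1), we have a bijection
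$$T_3:=(T^\eta\otimes\id)T^\eta=(\id\otimes T^\eta)T^\eta:\ \Phi(G\otimes_AG\otimes_AG)\to\Phi(G)^{\otimes3}.$$
The operator $\widehat\tau$ is natural in both comodules, and $T^\eta$ is colinear by Lemma \ref{lem:T}(2). Since $T^\xi=\widehat\tau\,T^\eta$, it follows that
\begin{align*}
(T^\xi\otimes\id)T^\xi&=(\widehat\tau\otimes\id)(T^\eta\otimes\id)\,\widehat\tau\,T^\eta=\widehat{\omega_1}\,T_3,\\
(\id\otimes T^\xi)T^\xi&=(\id\otimes\widehat\tau)(\id\otimes T^\eta)\,\widehat\tau\,T^\eta=\widehat{\omega_2}\,T_3.
\end{align*}
By (\ref{eqn:test}) and Lemma \ref{lem:T}(1), $\tau$ therefore satisfies (\ref{eqn:cocycle}) if and only if $\xi$ satisfies (\ref{eqn:star}). Together with Lemmas \ref{lem:r} and \ref{lem:compl}, this gives the bijection.

Suppose that these conditions hold. The corresponding complement $B_\tau$ is the image of
$\id\ast\overline\xi=\id\ast\overline\eta\ast\overline r=\zeta\ast\overline r$.
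This map vanishes on $LA^+$, so its image is $\iota_\tau(B)$. We have $\overline r(b)=\overline\tau(b,-)$ by Lemma \ref{lem:r}(1). Also $[\iota_\tau(b)]=[b]$ in $D$, because $\e\circ\overline r=\e$. Hence $f\#b\mapsto f\#\iota_\tau(b)$ is our identification of $P$ with $A^\ast\#B_\tau$ as coalgebras.

It remains to compare the multiplications. By Lemma \ref{lem:T}(2), the operator $\widehat\tau=T^\xi(T^\eta)^{-1}$ on $\Phi(G)\otimes\Phi(G)$ is colinear from the coaction formed with $\mathsf m$ to the coaction formed with $\mathsf m_{B_\tau}$. Writing $\delta(v)=v_{[0]}\otimes v_{[1]}$, this means that
$$v_{[0]}\otimes w_{[0]}\otimes(\tau\ast\mathsf m)(v_{[1]}\otimes w_{[1]})
=v_{[0]}\otimes w_{[0]}\otimes(\mathsf m_{B_\tau}\ast\tau)(v_{[1]}\otimes w_{[1]})$$
for all $v,w\in\Phi(G)$. By (\ref{eqn:test}) we conclude that $\mathsf m_{B_\tau}=\tau\ast\mathsf m\ast\overline\tau$.
\end{proof}

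\subsection{Tensor equivalences and the case of quantum doubles}

Li's reconstruction theorem \cite[Theorems 1.1 and 4.22]{Li23} gives, for every left partial dual $C^\ast\#B'$ of $L$, tensor equivalences
$\Rep(C^\ast\#B')\approx{}_{C^\ast}\M^{L^\ast}_{C^\ast}\approx\Rep(L)^\ast_{\Rep(B')}$.
The last term is the dual tensor category, with the tensor product opposite to composition. Combining this with Theorem \ref{thm:main} yields the following.

\begin{corollary}\label{cor:Doi}
For every adapted cocycle $\tau=\tau_r$ there are tensor equivalences
$$\Rep(P^\tau)\approx{}_{C_\tau^\ast}\M^{L^\ast}_{C_\tau^\ast}\approx\Rep(L)^\ast_{\Rep(B_\tau)},$$
where $C_\tau^\ast=(L/B_\tau^+L)^\ast\subseteq L^\ast$ consists of the functionals $ba\mapsto f(r(b)a)$ with $f\in A^\ast$.
\end{corollary}

For a Hopf pairing $\sigma:K^\ast\otimes H\to\k$, let $\sigma_r:H\to K$ be the Hopf algebra map $h\mapsto\sigma(-,h)$, as in \cite{HKL25}. We recover (\ref{eqn:HKL}), and we see that the coideal subalgebras used in \cite{HKL25} exhaust the complements of $K^\op$.

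\begin{corollary}\label{cor:double}
The complements of $K^\op\otimes1$ in $K^\op\otimes H$ are in bijection with the Hopf pairings $\sigma:K^\ast\otimes H\to\k$. The complement belonging to $\sigma$ is
$$\{\sigma_r(S^{-1}(h_{(2)}))\otimes h_{(1)}\mid h\in H\},$$
and the left partial dual which it determines is $K^{\ast\cop}\bowtie_\sigma H$.
\end{corollary}

\begin{proof}
Take $L=K^\op\otimes H$, $A=K^\op$ and $B=H$. Then $P=K^{\ast\cop}\otimes H$ by Lemma \ref{lem:pd}. The cointegral belonging to $r\in\mathcal R$ is $\xi(k\otimes h)=k\,r(h)$, with the product taken in $K$. For the elements $k\otimes h$ and $k'\otimes h'$ of $L$, condition (\ref{eqn:star}) reads
$$k_{(1)}r(h_{(1)})\otimes k'k_{(2)}r(h_{(2)}h')=k_{(1)}r(h)_{(1)}\otimes k'k_{(2)}r(h)_{(2)}r(h').$$
This holds for all such elements if and only if $r:H\to K$ is a bialgebra map, that is, $r=\sigma_r$ for a unique $\sigma$. Every $\sigma_r$ lies in $\mathcal R$, with inverse $\sigma_r\circ S^{-1}$ in $\Hom(H,K^\op)$, and this gives the stated complement. Finally, (\ref{eqn:taur}) becomes
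$\tau(f\otimes h,f'\otimes h')=f(1)\sigma(f',h)\e(h')$,
which is the cocycle defining the quantum double in \cite{DT94}.
\end{proof}

\section{Further realizations: arbitrary cocycles and liftings of Nichols algebras}\label{sec:4}

\subsection{The complements in a given cohomology class}

Let $(P;X,Y)=\partial(L;B,A)$, and let $\tau$ be any cocycle on $P$. In this subsection all Sweedler indices refer to $P$. Denote by $\G(\tau)$ the set of gauges $\phi$ such that $\tau^\phi$ is adapted. By (F2), $\tau^\phi$ is trivial on the left coideal $X\otimes P$ if and only if
\begin{equation}\label{eqn:G1}
\phi(x\circ u)=\phi(x)\phi(u)\qquad(x\in X,\ u\in P),
\end{equation}
and it is trivial on the right coideal $P\otimes Y$ if and only if
\begin{equation}\label{eqn:G2}
\overline\phi(uy)=\overline\phi(u_{(1)})\,\overline\phi(y_{(1)})\,\tau(u_{(2)},y_{(2)})\qquad(u\in P,\ y\in Y).
\end{equation}
We solve these two conditions one after the other.

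\begin{lemma}\label{lem:step1}
Let $\psi\in Y^\ast$ with $\psi(1)=1$, and put $j(y)=\psi(y_{(1)})y_{(2)}$. The following are equivalent:
\begin{itemize}
\item[\rm(1)] $\psi\in\Alg(Y_{\overline\tau},\k)$;
\item[\rm(2)] $j:Y\to{}_\tau P$ is a map of right $P$-comodule algebras;
\item[\rm(3)] $\psi=\overline\phi|_Y$ for a gauge $\phi$ satisfying (\ref{eqn:G2}).
\end{itemize}
\end{lemma}

\begin{proof}
Both (1) and (2) are equivalent to the identity
$$\psi(yy')=\psi(y_{(1)})\psi(y'_{(1)})\tau(y_{(2)},y'_{(2)})\qquad(y,y'\in Y),$$
and (3) implies this identity.

Assume (2). Then $E={}_\tau P$ is an object of $\M^P_Y$, with $y$ acting by $e\mapsto e\circ j(y)$. By Lemma \ref{lem:free}, applied to the cointegral $\eta_P$, both $E$ and $P$ are free right $Y$-modules. They have the same dimension $n$, so they are isomorphic as $Y$-modules.

For a right $Y$-module $V$, let $I(V)\in\M^P_Y$ be the space $V\otimes P$ with coaction $\id\otimes\Delta$ and action $(v\otimes u)y=vy_{(1)}\otimes uy_{(2)}$. The Galois map $E\otimes E\to I(E)$ is an isomorphism in $\M^P_Y$, where $E\otimes E$ carries the structures of its second tensorand. The same is true for $P$. Hence
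$$E^{\oplus n}\cong I(E)\cong I(P)\cong P^{\oplus n},$$
and the Krull-Schmidt theorem gives an isomorphism $s:P\to E$ in $\M^P_Y$.

Being a colinear bijection, $s$ has the form $s(u)=\overline\phi(u_{(1)})u_{(2)}$ for an invertible $\phi\in P^\ast$. After rescaling, $\phi(1)=1$. The $Y$-linearity of $s$ now gives $s|_Y=j$ and $s(uy)=s(u)\circ s(y)$. Applying $\e$ to these equations yields $\overline\phi|_Y=\psi$ and (\ref{eqn:G2}).
\end{proof}

\begin{lemma}\label{lem:step2}
Suppose that $\tau$ is trivial on $P\otimes Y$, and let $\chi\in\Alg({}_\tau X,\k)$. Then the functional $\theta(xy)=\chi(x)\e(y)$ belongs to $\G(\tau)$.
\end{lemma}

\begin{proof}
The assumption gives $u\circ y=uy$ for $u\in P$ and $y\in Y$. So $x\circ(x'y)=(x\circ x')y$, and $\theta$ satisfies (\ref{eqn:G1}).

The main point is that $\theta$ is invertible. It is a functional on the left $P$-module coalgebra $Q=P/PY^+$. By Lemma \ref{lem:vanish}(1), the expressions $u\circ d$ and $u\cdot_\tau d$ make sense for $u\in P$ and $d\in Q$, and
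$$\Delta(u\circ d)=(u_{(1)}\cdot_\tau d_{(1)})\otimes(u_{(2)}\circ d_{(2)}).$$
Let $N$ be the kernel of the left colinear map $t:Q\to Q$, $d\mapsto d_{(1)}\theta(d_{(2)})$. It is a left coideal of $Q$ which does not contain $[1]$. For $x\in X$ and $d\in N$, the displayed formula and (\ref{eqn:G1}) give
$$t(x\circ d)=\big(x_{(1)}\theta(x_{(2)})\big)\cdot_\tau t(d)=0.$$
Thus $X\circ N\subseteq N$. As $X$ and $N$ are left coideals, also $xd=\overline\tau(x_{(1)},d_{(1)})\,x_{(2)}\circ d_{(2)}\in N$.

Recall that $\zeta_P,\overline{\zeta_P}\in\Hom(Q,X)$ and that $d=[\zeta_P(d)]$ for all $d\in Q$. For $d\in N$ it follows that
$$\e(d)[1]=\big[\overline{\zeta_P}(d_{(1)})\,\zeta_P(d_{(2)})\big]=\overline{\zeta_P}(d_{(1)})\,d_{(2)}\in N.$$
So $\e(N)=0$, and then $d=d_{(1)}\e(d_{(2)})=0$ for every $d\in N$. Therefore $t$ is bijective. Its transpose is the right multiplication by $\theta$ on $Q^\ast$, so $\theta$ is invertible.

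Finally, $\overline\theta$ is trivial on $Y$ by (F2). Hence
$\tau^\theta(u,y)=\overline\theta(u_{(1)})\,\theta(u_{(2)}y)=\e(u)\e(y)$, and $\tau^\theta$ is adapted.
\end{proof}

\begin{theorem}\label{thm:count}
For every cocycle $\tau$ on $P$, the map
$$\G(\tau)\to\Alg({}_\tau X,\k)\times\Alg(Y_{\overline\tau},\k),\qquad\phi\mapsto(\phi|_X,\ \overline\phi|_Y)$$
is bijective. Consequently, the number of complements $B_{\tau'}$ of $A$ with $\tau'$ cohomologous to $\tau$ is
$|\Alg({}_\tau X,\k)|\,|\Alg(Y_{\overline\tau},\k)|\,/\,|\Alg(P^\tau,\k)|$.
\end{theorem}

\begin{proof}
The map is well defined by (\ref{eqn:G1}) and Lemma \ref{lem:step1}.

Suppose that $\phi,\phi'\in\G(\tau)$ have the same image, and put $\theta=\overline\phi\ast\phi'$. By (F2), $\theta$ is trivial on $X$ and on $Y$. Moreover $\theta\in\G(\tau^\phi)$, and $x\circ y=xy$ holds for the adapted cocycle $\tau^\phi$. So (\ref{eqn:G1}) for this cocycle gives $\theta(xy)=\e(x)\e(y)$. Hence $\phi=\phi'$.

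Now let a pair $(\chi,\psi)$ be given. By Lemma \ref{lem:step1} there is a gauge $\phi$ such that $\overline\phi|_Y=\psi$ and $\tau'=\tau^\phi$ is trivial on $P\otimes Y$. The map $u\mapsto\overline\phi(u_{(1)})u_{(2)}$ is an algebra isomorphism ${}_{\tau'}P\to{}_\tau P$ which preserves $X$. So $\chi'(x)=\overline\phi(x_{(1)})\chi(x_{(2)})$ defines a character of ${}_{\tau'}X$. Lemma \ref{lem:step2} gives $\theta\in\G(\tau')$ which restricts to $\chi'$ on $X$ and is trivial on $Y$. Then $\phi\ast\theta\in\G(\tau)$, and by (F2) its image is $(\chi,\psi)$.

The adapted cocycles cohomologous to $\tau$ correspond to the orbits of the stabilizer $\Alg(P^\tau,\k)$, which acts freely on $\G(\tau)$ by left multiplication. The last claim thus follows from Theorem \ref{thm:main}.
\end{proof}

In applications it is convenient to avoid the cocycle altogether.

\begin{corollary}\label{cor:Galois}
Let $U$ be a Hopf algebra, and let $E$ be a $(U,P)$-bi-Galois object. Suppose that there is a right $P$-comodule algebra map $Y\to E$, and that the algebra
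$$E_X=\{e\in E\mid e_{(0)}\otimes e_{(1)}\in E\otimes X\},$$
whose dimension is always $\dim X$, has a one-dimensional representation. Then $U$ is isomorphic to the left partial dual of $L$ determined by some complement of $A$.
\end{corollary}

\begin{proof}
We may assume $E={}_\tau P$ and $U=P^\tau$. Then $E_X={}_\tau X$. Every colinear map $j:Y\to P$ has the form in Lemma \ref{lem:step1}, with $\psi=\e\circ j$, so $Y_{\overline\tau}$ has a character as well. Now apply Theorems \ref{thm:count} and \ref{thm:main}.
\end{proof}

\subsection{Bosonizations of Nichols algebras}

Fix a Hopf algebra $\Lambda$. We write $\B(V)$ for the Nichols algebra of $V\in{}^\Lambda_\Lambda\YD$, and refer to \cite{AS02} for its basic properties. The dual $V^\ast$ is taken so that the evaluation $V^\ast\otimes V\to\k$ is a morphism. Two objects $V,W$ are \textit{symmetric} if $c_{W,V}c_{V,W}=\id$. In that case $V^\ast,W$ are symmetric too, and the multiplication $\B(V)\otimes\B(W)\to\B(V\oplus W)$ is bijective \cite{Gra00}.

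The following computation identifies the Hopf algebra $L$ in our applications. It is a form of the partial dualization of bosonizations in \cite{HS13,BLS15}, and we verify it in the present conventions.

\begin{lemma}\label{lem:Nichols}
Let $V,W$ be symmetric, with finite-dimensional Nichols algebras. Put
$$L=\B(V^\ast\oplus W)\#\Lambda,\qquad B=\B(W)\#\Lambda,\qquad A=S(\B(V^\ast)).$$
Then $(L;B,A)$ is a factorized Hopf algebra, and
$$\partial(L;B,A)\cong\big(\B(V\oplus W)\#\Lambda;\ \B(V),\ \B(W)\#\Lambda\big).$$
\end{lemma}

\begin{proof}
Here $\B(V^\ast)$ is a left coideal subalgebra and $B$ is a Hopf subalgebra. Applying the antipode of $L$ to the factorization $L=\B(V^\ast)B$ proves the first claim. Let $(P;X,Y)=\partial(L;B,A)$. Since $\zeta$ is the Hopf algebra projection killing $V^\ast$, formula (\ref{eqn:Db}) shows that $Y\cong B$ as Hopf algebras.

All structures of $(L;B,A)$ are homogeneous for the degrees in $V^\ast$ and in $W$ separately. So $P$ is a graded Hopf algebra when $A(i)^\ast\#B(j)$ is given degree $i+j$. As $P(0)=\Lambda$, we have $P=R\#\Lambda$ for a connected graded Hopf algebra $R$ in ${}^\Lambda_\Lambda\YD$, with $X\subseteq R$ and $R(1)=X(1)\oplus W$.

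The algebra $X$ is dual to the coalgebra $L/B^+L$, which is anti-isomorphic through $S$ to $L/LB^+\cong\B(V^\ast)$. The primitive elements of a Nichols algebra have degree one, so $X$ is generated in degree one. For the same reason $B^\ast=\B(W)^\ast\Lambda^\ast$ is generated in degrees $\le1$, and this is clear for $A$ and $B$. Therefore both $P=XY$ and $P^\ast=X^\ast Y^\ast=AB^\ast$ are generated in degrees $\le1$. The first fact shows that $R$ is generated by $R(1)$, and the second that $R$ has no nonzero primitive elements of higher degree. Thus $R=\B(X(1)\oplus W)$.

It remains to identify $X(1)$. Let $f\in X(1)\subseteq L^\ast$, $z\in V^\ast\subseteq L$ and $h\in\Lambda$. We have $f(hz)=\e(h)f(z)$, and so $f(S(z))=-f(z)$. By (\ref{eqn:mult}), the adjoint action of $h$ on $f$ is $h\hit f$, and
$$(h\hit f)(z)=f(zh)=f(S^{-1}(h)\cdot z).$$
Next evaluate the second tensorand of (\ref{eqn:Df}) at $S(z)\in A$. Since $\Delta S(z)=1\otimes S(z)+S(z_{(0)})\otimes S(z_{(-1)})$, the coaction of $X(1)$ satisfies
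$$f_{(-1)}\,f_{(0)}(z)=f(z_{(0)})\,S(z_{(-1)}).$$
These two formulas show that the nondegenerate pairing $V^\ast\otimes X(1)\to\k$, $z\otimes f\mapsto f(z)$ is a morphism in ${}^\Lambda_\Lambda\YD$. Hence $X(1)\cong V$.
\end{proof}

\subsection{Deformed relations and iterated partial duals}\label{sub:liftings}

Let $V_1,\dots,V_n\in{}^\Lambda_\Lambda\YD$ be pairwise symmetric, with finite-dimensional Nichols algebras. For each $i$ choose a pre-Nichols algebra $R_i$ of $V_i$ (a connected graded braided Hopf algebra generated by $R_i(1)=V_i$), together with a graded Yetter-Drinfeld submodule $M_i$ of primitive elements of degrees $\ge2$ such that $R_i/(M_i)=\B(V_i)$. The choice $R_i=\B(V_i)$, $M_i=0$ is always possible.

Let $F$ be the bosonization over $\Lambda$ of the free product of the $R_i$. Let $[V_i,V_j]$ be the span of the braided commutators $vw-(v_{(-1)}\cdot w)v_{(0)}$ with $v\in V_i$, $w\in V_j$, and put
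$$M=\bigoplus_iM_i\oplus\bigoplus_{i>j}[V_i,V_j]\subseteq F.$$
By symmetry $[V_i,V_j]=[V_j,V_i]$ for $i\ne j$, and $\Delta(m)=m\otimes1+m_{(-1)}\otimes m_{(0)}$ for all $m\in M$ \cite[Proposition 2.4]{Mas08}. For $\Lambda$-linear maps $\lambda,\lambda':M\to\k$, let $E(\lambda,\lambda')$ be the quotient of $F$ by the ideal generated by the elements
$$\rho_{\lambda,\lambda'}(m)=m-\lambda(m)1+m_{(-1)}\lambda'(m_{(0)})\qquad(m\in M),$$
and put $u(\lambda)=E(\lambda,\lambda)$. Then $u(0)=\B(V_1\oplus\dots\oplus V_n)\#\Lambda$. The next lemma is Masuoka's method of constructing bi-Galois objects.

\begin{lemma}[{cf.\ \cite[Proposition 1.1]{Mas08}}]\label{lem:biGalois}
Each $u(\lambda)$ is a Hopf algebra. If $E(\lambda,0)$ and $E(\lambda',0)$ are nonzero, then $E(\lambda,\lambda')$ is a $(u(\lambda),u(\lambda'))$-bi-Galois object, and $\dim u(\lambda)=\dim u(0)$.
\end{lemma}

\begin{proof}
From the coproduct of $m$ we obtain $\e(\rho_{\lambda,\lambda}(m))=0$ and
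\begin{align*}
\Delta\rho_{\lambda,\lambda''}(m)&=\rho_{\lambda,\lambda'}(m)\otimes1+m_{(-1)}\otimes\rho_{\lambda',\lambda''}(m_{(0)}),\\
S\rho_{\lambda,\lambda'}(m)&=-S(m_{(-1)})\,\rho_{\lambda',\lambda}(m_{(0)}).
\end{align*}
So $\Delta$ and $S$ induce unital algebra maps $E(\lambda,\lambda'')\to E(\lambda,\lambda')\otimes E(\lambda',\lambda'')$ and $E(\lambda,\lambda')\to E(\lambda',\lambda)^\op$. They provide the Hopf algebra and bicomodule algebra structures. They also show that $e\otimes h\mapsto eS(h_{(1)})\otimes h_{(2)}$ and $h\otimes e\mapsto h_{(1)}\otimes S(h_{(2)})e$ are well defined, and these are the inverses of the two Galois maps. Finally, $E(\lambda,\lambda')$ has a unital algebra map to $E(\lambda,0)\otimes E(\lambda',0)^\op$, so it is nonzero. The case $\lambda'=0$ gives the dimension.
\end{proof}

\begin{definition}
We call $\lambda$ admissible if $E(\lambda,0)\ne0$ and, for each $i$, the restriction $\lambda|_{M_i}$ extends to an algebra map $\ell_i:R_i\to\k$. The maps $\ell_i$ need not be $\Lambda$-linear.
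\end{definition}

\begin{theorem}\label{thm:lifting}
Let $\lambda$ be admissible.
\begin{itemize}
\item[\rm(1)] If $n=2$ and $\lambda(M_2)=0$, then $u(\lambda)$ is a left partial dual of $\B(V_1^\ast\oplus V_2)\#\Lambda$. The case $V_2=0$ is allowed.
\item[\rm(2)] In general, $u(\lambda)$ is obtained from $u(0)$ by at most $4n$ left partial dualizations, each determined by a factorization.
\end{itemize}
\end{theorem}

\begin{proof}
For $0\le s\le n$, let $\lambda_s$ agree with $\lambda$ on the summands of $M$ all of whose indices exceed $s$, and vanish on the other summands. Thus $\lambda_0=\lambda$ and $\lambda_n=0$. Killing $V_1,\dots,V_s$ defines an algebra map $E(\lambda_s,0)\to E(\lambda,0)$, so $E(\lambda_s,0)\neq0$.

Fix $s\ge1$, and put $P=u(\lambda_s)$ and $E=E(\lambda_{s-1},\lambda_s)$. By Lemma \ref{lem:biGalois}, $E$ is a $(u(\lambda_{s-1}),P)$-bi-Galois object. We check the hypotheses of Corollary \ref{cor:Galois}.

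Let a prime indicate the constructions above with the index $s$ omitted, and put $X=\B(V_s)$ and $Y=u'(\lambda_s)$. The algebra $E'(\lambda_s,0)$ maps to $E(\lambda_s,0)$, so it is nonzero. Hence $\dim X\cdot\dim Y=\dim P$ by Lemma \ref{lem:biGalois}. There are evident algebra maps $X\to P$ and $Y\to P$. Since $\lambda_{s-1}$ and $\lambda_s$ agree on the summands not involving $s$, there is also an algebra map
$$j:Y=E'(\lambda_{s-1},\lambda_s)\to E.$$

Let $v\in V_s$, $h\in\Lambda$ and $w\in V_i$ with $i\ne s$. As $\lambda_s$ vanishes on $[V_i,V_s]$, we have both in $P$ and in $E$
\begin{equation}\label{eqn:straighten}
hv=(h_{(1)}\cdot v)h_{(2)},\qquad wv-(w_{(-1)}\cdot v)w_{(0)}\in\k1.
\end{equation}
So the multiplication $X\otimes Y\to P$ is surjective, and hence bijective. Thus $(P;X,Y)$ is a factorized Hopf algebra in which $Y$ is a Hopf subalgebra. The map $j$ is right $P$-colinear, as both coactions are induced by the coproduct of $F$.

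Let $E_s\subseteq E$ be the subalgebra generated by $V_s$. Then $E_s\subseteq E_X$, and $E=E_s\,j(Y)$ by (\ref{eqn:straighten}). So $\dim E_s\ge\dim X=\dim E_X$, which forces $E_s=E_X$. On the other hand, $E_s$ is a quotient of
$$R_s/(m-\lambda(m)\mid m\in M_s).$$
The associated graded algebra of the latter is a quotient of $\B(V_s)$, so its dimension is at most $\dim X$. It is therefore isomorphic to $E_X$, and $\ell_s$ induces a character of $E_X$.

By Corollary \ref{cor:Galois} and Lemma \ref{lem:square}, $u(\lambda_{s-1})$ is a left partial dual of the Hopf algebra underlying $\partial^3(P;X,Y)$. So it is obtained from $u(\lambda_s)$ in four steps, which proves (2). In case (1) we have $\lambda_1=0$. Take $s=1$; then $\partial^3(P;X,Y)$ has underlying Hopf algebra $\B(V_1^\ast\oplus V_2)\#\Lambda$ by Lemma \ref{lem:Nichols}.
\end{proof}

To verify admissibility we use a result of Masuoka \cite[Proposition 3.9]{Mas08}. It states that if only the relations $m=\lambda(m)$ with $m\in\bigoplus_{i>j}[V_i,V_j]$ are imposed on $F$, then the multiplication map from
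\begin{equation}\label{eqn:PBW}
R_1\otimes\dots\otimes R_n\otimes\Lambda
\end{equation}
to the resulting quotient is bijective. When all $M_i$ are zero, this quotient is $E(\lambda,0)$, and we can take $\ell_i=\e$. We obtain an analogue of (\ref{eqn:HKL}) for the doubles in which the two halves share the same Hopf algebra $\Lambda$.

\begin{corollary}\label{cor:linking}
If all $M_i$ are zero, then every $\Lambda$-linear map $\lambda$ is admissible. In particular, for $n=2$ all the Hopf algebras $u(\lambda)$ are left partial duals of the single Hopf algebra $\B(V_1^\ast\oplus V_2)\#\Lambda$.
\end{corollary}

\subsection{Pointed Hopf algebras, and comparison with quantum doubles}

In this subsection $\k$ is algebraically closed of characteristic $0$.

\begin{proof}[Proof of Theorem \ref{thm:1.3}]
(1) For $u_q(\mathfrak g)$, let $\Lambda$ be the group algebra generated by the $K_i$, and let $V_1$ and $V_2$ be spanned by the $F_iK_i$ and by the $E_i$ respectively. They are symmetric and generate their Nichols algebras (see \cite{AS02}). The remaining defining relations are
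$$E_i(F_jK_j)-q^{-(\alpha_i,\alpha_j)}(F_jK_j)E_i=\delta_{ij}\,\frac{K_i^2-1}{q_i-q_i^{-1}}.$$
So $u_q(\mathfrak g)=u(\lambda)$ with $M_1=M_2=0$, and Corollary \ref{cor:linking} applies.

Next let $\Lambda=\k S_3$. Let $V$ have a basis $x_t$ indexed by the transpositions, with $x_t$ of degree $t$ and $g\cdot x_t=\operatorname{sgn}(g)\,x_{gtg^{-1}}$. Then $\B(V)=T(V)/(M_1)$, where $M_1$ is spanned by the elements $x_t^2$ and $x_rx_s+x_sx_t+x_tx_r$, with $r,s,t$ distinct. By \cite{AHS10}, the finite-dimensional pointed Hopf algebras with group $S_3$ are $\Lambda$, $\B(V)\#\Lambda$ and the $72$-dimensional quotient of $T(V)\#\Lambda$ by the relations
$$x_t^2=0,\qquad x_rx_s+x_sx_t+x_tx_r=1-rs.$$
The first two are coradically graded, and they are left partial duals of themselves (take $A=\k$). For the third, let $\ell_1:T(V)\to\k$ be the algebra map with $\ell_1(x_t)=1/\sqrt3$ for all $t$. It is $S_3$-invariant on $V\otimes V$, so $\lambda=\ell_1|_{M_1}$ is $\Lambda$-linear, and the displayed relations are those of $u(\lambda)$. The algebra $T(V)/(m-\lambda(m)\mid m\in M_1)$ has the character $\ell_1$, so its smash product $E(\lambda,0)$ with $\Lambda$ is nonzero. Thus Theorem \ref{thm:lifting}(1) applies, with $V_1=V$ and $V_2=0$.

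(2) For $u(\mathcal D,\lambda,0)$, let the $V_i$ correspond to the connected components of the Dynkin diagram. The relations within one component define $\B(V_i)$ \cite{AS10}, and the linking relations are those of $u(\lambda)$ with all $M_i=0$. Hence Corollary \ref{cor:linking} and Theorem \ref{thm:lifting}(2) apply.

For a quantum linear space over an abelian group $\Gamma$, we have $V_i=\k x_i$, with $x_i$ of degree $g_i$ and weight $\chi_i$. Let $N_i$ be the order of $\chi_i(g_i)$, and take $R_i=\k[x_i]$ and $M_i=\k x_i^{N_i}$. Every lifting is of the form $u(\lambda)$ by \cite{AS98}. The maps $\ell_i$ exist because $\k$ is algebraically closed, so it remains to see that $E(\lambda,0)\ne0$.

In the algebra (\ref{eqn:PBW}) we have $x_jx_i-p\,x_ix_j=c$ for $j\ne i$, where $p=\chi_i(g_j)$ and $c\in\k$. If $c\ne0$, then $\chi_i\chi_j=\e$, and symmetry gives $p=\chi_i(g_i)$. In every case, therefore,
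$$x_jx_i^{N_i}-p^{N_i}x_i^{N_i}x_j=c\,(1+p+\dots+p^{N_i-1})\,x_i^{N_i-1}=0.$$
Moreover $\lambda(x_i^{N_i})\ne0$ implies $\chi_i^{N_i}=\e$. So $z_i=x_i^{N_i}-\lambda(x_i^{N_i})$ commutes up to nonzero scalars with every $x_j$ and every element of $\Gamma$. The quotient $E(\lambda,0)$ of (\ref{eqn:PBW}) by the $z_i$ is thus the nonzero vector space $\bigotimes_i\k[x_i]/(z_i)\otimes\k\Gamma$, and Theorem \ref{thm:lifting}(2) applies.
\end{proof}

\begin{remark}\rm
These realizations do not follow from (\ref{eqn:HKL}). For instance, let $q$ have odd prime order. Every Hopf subalgebra of $u_q(\mathfrak{sl}_2)$ other than $\k$ contains a nontrivial grouplike element, and hence contains all of them. The two factors of a quantum double are Hopf subalgebras with intersection $\k$. So $u_q(\mathfrak{sl}_2)$ is not a quantum double of two nontrivial Hopf algebras.
\end{remark}

\begin{remark}\rm
Theorem \ref{thm:1.1}(1) has no analogue for all cocycles. Let $L=A=\k A_5$ and $B=\k$, so that $P=L^\ast$. By Nikshych \cite{Nik98}, $\k A_5$ has a twist which is a simple noncocommutative Hopf algebra. Its dual is a simple Hopf algebra $P^\tau$ which is neither commutative nor cocommutative. Any factorization of $L$ has the form $(L;\k\Gamma',\k\Gamma)$ for subgroups $\Gamma',\Gamma$, and its left partial dual is a bismash product with normal Hopf subalgebra $\k^\Gamma$. This is simple only if it equals $L$ or $L^\ast$. Hence no factorization of $L$ gives $P^\tau$.
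\end{remark}

Theorem \ref{thm:1.3} does not cover the whole classification in \cite{AS10}. For root vector parameters $\mu$ on a component of rank at least two, the algebra $E_X$ used above need not have a character, and we have not settled this case.

\begin{question}
Which of the Hopf algebras $u(\mathcal D,\lambda,\mu)$ can be obtained from coradically graded Hopf algebras by iterated left partial dualization?
\end{question}

\end{document}
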